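\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cv}{{\downarrow}}
\newcommand{\dv}{{\uparrow}}
\newcommand{\qv}{\mathrel{?{\vdash}}}

\title{Simultaneous preservation and the exact strength of cone avoidance}
\author{Claude}
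\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem avoids one cone if, relative to any oracle, its computable instances have solutions which do not compute a prescribed non-computable set. Downey, Greenberg, Harrison-Trainor, Patey and Turetsky showed that such a problem also avoids countably many cones, preserves one hyperimmunity, and preserves one non-$\Sigma^0_1$ definition. It need not preserve two hyperimmunities.

In this article, we determine exactly which countable families of cones, hyperimmunities and non-$\Sigma^0_1$ definitions are preserved simultaneously by every cone-avoiding problem. The obstructions are finite, and generalize Kalimullin pairs. Their chromatic number is the least $\ell$ for which preserving $\ell$ definitions guarantees preserving the family. We extend the criterion to sets lying at several levels of the arithmetical hierarchy at once. There, hyperimmunities and non-$\Sigma^0_1$ definitions cease to be interchangeable. For problems with analytic solution sets, the criterion holds for all families of fewer than $2^{\aleph_0}$ sets, and this bound is optimal.
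\end{abstract}

\section{Introduction}

In this article, we determine how much can be preserved at once by a problem which is only known to avoid one cone. A \emph{problem} is a collection of instances, each with a nonempty set of solutions. Instances and solutions are coded by subsets of $\omega$. Many theorems studied in reverse mathematics have this form. To separate two of them, one usually finds a weakness that solutions of the first can always maintain and solutions of the second cannot. It is therefore useful to know which preservation properties come for free once one of them has been established.

\subsection{Cones, definitions and hyperimmunities}

\begin{definition}
Fix $n<\omega$ and $1\le\ell\le\omega$. A problem \emph{admits preservation of $\ell$ non-$\Sigma^0_{n+1}$ definitions} if, given $Z$ and sets $D_j$ $(j<\ell)$ none of which is c.e.\ in $Z^{(n)}$, each $Z$-computable instance has a solution $Y$ such that no $D_j$ is c.e.\ in $(Z\oplus Y)^{(n)}$. Replacing ``c.e.'' by ``computable'' defines \emph{avoidance of $\ell$ $n$-jump cones}, or of $\ell$ \emph{cones} when $n=0$.
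\end{definition}

A function is \emph{$Z$-hyperimmune} if no $Z$-computable function bounds it, and \emph{preservation of $\ell$ hyperimmunities} is defined in the same way, with $n=0$.

Jockusch and Soare~\cite{JS} proved cone avoidance for weak K\"onig's lemma, and Seetapun~\cite{SeS} proved it for Ramsey's theorem for pairs. Preservation of definitions was introduced by Wang~\cite{Wang}, and preservation of hyperimmunities by Patey~\cite{Patey}. Monin and Patey~\cite{MP} showed that the pigeonhole principle preserves one non-$\Sigma^0_{n+1}$ definition for each $n$, even for non-computable instances. Our starting point is the following result of Downey, Greenberg, Harrison-Trainor, Patey and Turetsky.

\begin{theorem}[{\cite[Theorem 2.1 and Section 3.1]{DGHPT}}]\label{thm:old}
Avoidance of 1 cone, avoidance of $\omega$ cones, preservation of 1 non-$\Sigma^0_1$ definition and preservation of 1 hyperimmunity are equivalent. For each $\ell\le\omega$, preservation of $\ell$ non-$\Sigma^0_1$ definitions and of $\ell$ hyperimmunities are equivalent.
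\end{theorem}

The equivalences are still quoted in this form in recent work such as~\cite{LP,PS}. They treat the three kinds of requirement separately. They also do not extend to two hyperimmunities, which Ramsey's theorem for pairs fails to preserve~\cite{Patey}. So cone avoidance handles some infinite families of requirements but fails on some pairs. We look for the dividing line.

\subsection{Dependent families}

\begin{definition}
A \emph{target} is a set $A\subseteq\omega$ or a nondecreasing function $f:\omega\to\omega$. An oracle \emph{settles} $A$ if it enumerates $A$, and \emph{settles} $f$ if it computes some $h\ge f$. A \emph{cone} is a target of the form $C\oplus\overline C$.

Let $\Fcal_0,\dots,\Fcal_n$ be families of targets. A problem \emph{preserves $(\Fcal_0,\dots,\Fcal_n)$ over $Z$} if each $Z$-computable instance has a solution $Y$ such that, for all $k\le n$, $(Z\oplus Y)^{(k)}$ settles no member of $\Fcal_k$. When $n=0$ we say that it preserves $\Fcal_0$.
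\end{definition}

Settling $C\oplus\overline C$ means computing $C$. Monotonicity costs nothing, since a function can be replaced by its running maximum.

\begin{definition}\label{def:dep}
Let $E=\{A_1,\dots,A_r,f_1,\dots,f_s\}$ be a finite family of targets. A \emph{probe} for $E$ is a tuple of numbers $q=(x_1,\dots,x_r,m)$. It is \emph{positive} if $x_i\in A_i$ for all $i$, and \emph{negative} if $x_i\notin A_i$ for all $i$. Put $\mu_E(q)=\min_k f_k(m)$, with $\min\emptyset=\infty$. We call $E$ \emph{dependent over $Z$} if there is a partial $Z$-computable function $\theta$ such that
\begin{enumerate}[(a)]
\item $\theta(q)\cv$ for every positive $q$;
\item $\theta(q)\ge\mu_E(q)$ for every negative $q$ with $\theta(q)\cv$.
\end{enumerate}
A family is \emph{independent} over $Z$ if no finite subfamily is dependent. It is \emph{$\ell$-colorable} over $Z$ if each finite subfamily is a union of at most $\ell$ independent families.
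\end{definition}

A single target is dependent over $Z$ exactly when $Z$ settles it, and the empty family is not dependent. Finitely many functions are dependent exactly when their pointwise minimum is not $Z$-hyperimmune. Two sets $A,B$ are dependent exactly when some $Z$-c.e.\ set contains $A\times B$ and is disjoint from $\overline A\times\overline B$. That is, they form a \emph{Kalimullin pair} over $Z$~\cite{Kal}.

Dependence persists when the family or the oracle is enlarged, and it is not affected by listing a target twice. A countable $\ell$-colorable family is itself a union of $\ell$ independent families: use K\"onig's lemma if $\ell<\omega$, and singletons if $\ell=\omega$.

We will mostly use the definition in its negated form. If $E$ is independent over $Z$, then every partial $Z$-computable $\theta$ has a \emph{failure}, meaning a probe $q$ of one of the following two kinds:
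\[
(+)\quad q\text{ is positive and }\theta(q)\dv;\qquad\qquad
(-)\quad q\text{ is negative and }\theta(q)\cv<\mu_E(q).
\]

\subsection{Summary of the results}

Call a problem \emph{analytic} if the solutions of each instance form an analytic set. This covers the usual $\Pi^1_2$ statements of reverse mathematics.

\begin{theorem}\label{thm:main}
Let $\Psf$ be a problem and $n<\omega$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\Psf$ admits avoidance of 1 $n$-jump cone.
\item For every $Z$, $\Psf$ preserves $(\emptyset,\dots,\emptyset,\Fcal_n)$ over $Z$ whenever $\Fcal_n$ is countable and independent over $Z^{(n)}$.
\item For every $Z$, $\Psf$ preserves $(\Fcal_0,\dots,\Fcal_n)$ over $Z$ whenever each $\Fcal_k$ consists of countably many cones and at most one other set, none of them c.e.\ in $Z^{(k)}$.
\end{enumerate}
If $\Psf$ is analytic, the families may have any size below $2^{\aleph_0}$, provided that they contain only countably many functions.
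\end{theorem}

For $n=0$, item (2) includes every case of the first part of Theorem~\ref{thm:old}. It also includes mixed families, such as $\omega$ cones together with a hyperimmunity. For instance, Seetapun's theorem alone now yields homogeneous sets which preserve a given hyperimmunity while avoiding any given collection of fewer than $2^{\aleph_0}$ cones.

Theorem~\ref{thm:main} follows from three exact criteria. Section~\ref{sec:count} shows that preservation of $\ell$ definitions guarantees a countable family if and only if the family is $\ell$-colorable. So no further family can be added to (2). Section~\ref{sec:levels} gives the criterion for several levels at once, and Section~\ref{sec:unc} treats uncountable families. Both sections end with counterexamples marking the limits of the criterion.

Kalimullin~\cite{Kal} proved that his pairs are the pairs of enumeration degrees which have trivial meet relative to every oracle. For two sets and $\ell=1$, the criterion of Section~\ref{sec:count} can be assembled from that result, Selman's theorem~\cite{Sel} and Theorem~\ref{thm:old}. Other borrowed methods are credited where they are used.

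\section{Preserving countable families}\label{sec:count}

This section proves the following criterion.

\begin{theorem}\label{thm:count}
Fix $Z$, $1\le\ell\le\omega$ and a countable family $\Fcal$ of targets. The following are equivalent.
\begin{enumerate}[(1)]
\item $\Fcal$ is $\ell$-colorable over $Z$.
\item Every problem admitting preservation of $\ell$ non-$\Sigma^0_1$ definitions preserves $\Fcal$ over $Z$.
\end{enumerate}
When $\ell=1$, they are also equivalent to:
\begin{enumerate}[(1)]\setcounter{enumi}{2}
\item Every problem admitting avoidance of 1 cone preserves $\Fcal$ over $Z$.
\end{enumerate}
\end{theorem}

Since cones are targets, (3) implies (2) when $\ell=1$. We prove $(1)\Rightarrow(3)$, $(1)\Rightarrow(2)$ and $(2)\Rightarrow(1)$ in turn, and then give examples.

\subsection{Joining to the jump}

The first lemma extends the theorem of Posner and Robinson~\cite{PR} from cones to independent families. As in the proof of that theorem in~\cite{JSh}, and in~\cite[Lemma 2.2]{DGHPT}, the oracle will retrace the construction.

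\begin{lemma}\label{lem:join}
Let $T_0,T_1,\dots$ be a finite or infinite list of targets which is independent over $Z$, and let $H\ge_T Z'$ compute this list. There is $G\ge_T Z$ with $G'\equiv_T H$ such that every $Y\ge_T G$ which settles some $T_i$ computes $H$.
\end{lemma}

\begin{proof}
Let $E_s=\{T_i:i\le s\}$. We write an infinite sequence $g$ whose symbols are probes, bits and \emph{brackets} $\#_0,\#_1,\dots$, and we put $G=Z\oplus g$. At the start of stage $s$ we have a string $\sigma_s$ and a set $N_s\subseteq\{\#_0,\dots,\#_{s-1}\}$ of banned brackets. Both are initially empty.

Given a probe $q$ for $E_s$, search for a string $\rho$ which contains no bracket from $N_s\cup\{\#_s\}$ and satisfies $\Phi_s^{Z\oplus\sigma_s q\rho}(s)\cv$. Let $\theta(q)=|\rho|$ for the first $\rho$ found. Using $H$, find a failure $q$ of $\theta$.
\begin{itemize}
\item[$(+)$] Let $\sigma_{s+1}=\sigma_s\,q\,H(s)$ and $N_{s+1}=N_s\cup\{\#_s\}$.
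\item[$(-)$] Let $\sigma_{s+1}=\sigma_s\,q\,\rho\,\#_s\,H(s)$ and $N_{s+1}=N_s$, where $\rho$ is the string found for $q$.
\end{itemize}
In case $(+)$, no member of $N_s\cup\{\#_s\}$ occurs in $g$ after $\sigma_sq$, so $\Phi^G_s(s)\dv$. In case $(-)$, $\Phi^G_s(s)\cv$. Hence $G'\le_T H$. Given $\sigma_s$ and the case which occurred at stage $s$, we can read $\sigma_{s+1}$ and $H(s)$ from $g$. Hence $H\le_T G'$.

Suppose that $Y\ge_T G$ settles $T_i$. It is enough to show that, for $s\ge i$, $Y$ can determine the case at stage $s$ from $\sigma_s$. It first reads $q$.

If $T_i$ is a set, let $x$ be the corresponding coordinate of $q$. In case $(+)$, $x\in T_i$ and $\#_s$ never occurs after $\sigma_sq$. In case $(-)$, $x\notin T_i$ and $\#_s$ does occur there. So $Y$ waits until it enumerates $x$ into $T_i$ or sees the bracket.

If $T_i$ is a function with a $Y$-computable bound $h$, let $m$ be the last coordinate of $q$. In case $(-)$ we have $|\rho|<\mu_{E_s}(q)\le h(m)$. So case $(-)$ holds exactly when $\#_s$ is among the $h(m)$ symbols which follow $\sigma_sq$.
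\end{proof}

\begin{corollary}
A problem admitting avoidance of 1 cone preserves every countable family which is independent over $Z$.
\end{corollary}

\begin{proof}
Take $H$ computing $Z'$ and a list of the family, and take $G$ from Lemma~\ref{lem:join}. A $Z$-computable instance is $G$-computable, so it has a solution $Y$ with $G'\not\le_T G\oplus Y$. Then $G\oplus Y$ settles no member of the family.
\end{proof}

\subsection{Several colors}

With several colors, an oracle which settles one target need not be able to retrace the whole construction. We use a one-sided coding instead, in the spirit of Kalimullin's argument~\cite{Kal}.

\begin{lemma}\label{lem:colors}
Let $\Fcal^j$ $(j<\ell)$ be countable families, each independent over $Z$. There are $G\ge_T Z$ and sets $D_j$, none of them $G$-c.e., such that every $Y\ge_T G$ which settles a member of $\Fcal^j$ enumerates $D_j$.
\end{lemma}

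\begin{proof}
List each family. A \emph{column} is a pair $c=(j,n)$ with $j<\ell$, and $E_c$ consists of the first $n$ members of $\Fcal^j$ (all of them, if there are fewer). An \emph{entry} in column $c$ is a triple $(c,q,t)$, where $q$ is a probe for $E_c$ and $t\in\omega$. We write a sequence $g$ of entries and blanks, and put $G=Z\oplus g$.

Each column will eventually be either \emph{closed} or \emph{reserved} for a positive probe $q$. A closed column receives no further entries. A column reserved for $q$ receives only entries with probe $q$ from then on. Positive probes exist, since the sets in an independent family are nonempty. At the start of each stage we have written a finite string $\sigma$. Finitely many columns are closed or reserved, including all those mentioned in $\sigma$.

Assign a stage $s$ to each pair $(j,e)$. At this stage choose a column $c=(j,n)$ which is neither closed nor reserved. Given a probe $q$ for $E_c$, search for a string $\rho$ such that
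\begin{itemize}
\item $\rho$ obeys the current restrictions;
\item all entries of $\rho$ in column $c$ have probe $q$;
\item $n\in W_e^{Z\oplus\sigma\rho}$.
\end{itemize}
For the first $\rho$ found, let $\theta(q)$ be the largest $t$ such that $(c,q,t)$ occurs in $\rho$, or $0$ if there is none. Take a failure $q$ of $\theta$. In case $(+)$, reserve $c$ for $q$. In case $(-)$, append $\rho$ and close $c$.

Next, consider the columns which have been mentioned or are among the first $s$ columns. Reserve each of them which is still unrestricted for some positive probe. Finally, append a blank, and append $(c',q',s)$ for each column $c'$ reserved for a probe $q'$.

Let $D_j=\{n:(j,n)\text{ is eventually reserved}\}$. Case $(+)$ gives $n\in D_j\smallsetminus W_e^G$, and case $(-)$ gives $n\in W_e^G\smallsetminus D_j$. So $D_j$ is not $G$-c.e.

A reserved column contains entries $(c,q,t)$ with one fixed positive $q$ and arbitrarily large $t$. Every entry $(c,q,t)$ of a closed column has $q$ negative and $t<\mu_{E_c}(q)$. Now let $T\in\Fcal^j$, and let $n$ be so large that $T\in E_{(j,n)}$. If $T$ is a set, then $n\in D_j$ exactly when the probe of some entry in column $(j,n)$ has its $T$-coordinate in $T$. If $T$ is a function and $h\ge T$, then $n\in D_j$ exactly when some entry $((j,n),(\vec x,m),t)$ has $t\ge h(m)$. In both cases, an oracle above $G$ which settles $T$ enumerates $D_j$.
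\end{proof}

\begin{corollary}
A problem admitting preservation of $\ell$ non-$\Sigma^0_1$ definitions preserves every countable family which is $\ell$-colorable over $Z$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:colors} to the color classes, and choose a solution $Y$ such that no $D_j$ is c.e.\ in $G\oplus Y$.
\end{proof}

\subsection{The reversal}

Wang~\cite[Section 3.2]{Wang} proved that weak K\"onig's lemma admits preservation of $\omega$ non-$\Sigma^0_1$ definitions. Suppose that countably many sets are not $G$-c.e. Iterating his result gives a countable Turing ideal $\Mcal\ni G$ such that none of these sets is c.e.\ in a member of $\Mcal$, and every infinite binary tree in $\Mcal$ has a path in $\Mcal$.

For sets, the next proof uses Selman's generic enumerations~\cite{Sel}. For functions, it adapts the pigeonhole argument of Dzhafarov and Jockusch~\cite{DJ}.

\begin{lemma}\label{lem:reverse}
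Let $\Fcal$ be a finite family which is not $\ell$-colorable over $Z$. Let $G\ge_T Z$, and let $D_j$ $(j<\ell)$ be sets which are not $G$-c.e. Then some $Y\ge_T G$ settles a member of $\Fcal$ and enumerates no $D_j$.
\end{lemma}

\begin{proof}
Suppose not. In particular, $G$ settles no member of $\Fcal$. Fix $\Mcal$ as above for the sets $D_j$. We attach a notion of forcing to each target.

For a set $A$, the conditions are the finite strings $\sigma$ of elements of $A$. For a function $f$, they are the triples $(\sigma,X,b)$, where $\sigma$ is a finite string of pairs $(m,t)$ with $t\ge f(m)$, $X\in\Mcal$ is an infinite set, and $b\in\Mcal$ is a function. A condition $(\sigma\rho,X',b')$ extends $(\sigma,X,b)$ if $X'\subseteq X$, $b'\ge b$, and each pair $(m,t)$ in $\rho$ has $m\in X$ and $t\ge b(m)$. In both cases a sufficiently generic sequence settles the target. For $f$, this is because $f$ is nondecreasing and arbitrarily large $m$ occur.

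A condition with string $\sigma$ \emph{puts $n$ into $W_e$} if $n\in W_e^{G\oplus\sigma}$. A condition $p$ \emph{locks} $(e,j)$ if
\begin{itemize}
\item no extension of $p$ puts a number outside $D_j$ into $W_e$;
\item for each $n\in D_j$, the conditions putting $n$ into $W_e$ are dense below $p$.
\end{itemize}
If no condition locks any pair, then a sufficiently generic $g$ has $W_e^{G\oplus g}\ne D_j$ for all $e,j$, contrary to our assumption. So for each target we can choose a condition which locks some $(e,j)$. Give the target color $j$.

Some color class, say that of $D=D_j$, contains a family $E=\{A_1,\dots,A_r,f_1,\dots,f_s\}$ which is dependent over $Z$, with witness $\theta$. We show that $D$ is c.e.\ in a member of $\Mcal$, which is a contradiction. Let $\sigma_i$ and $(\tau_k,X_k,b_k)$ be the conditions chosen for $A_i$ and $f_k$. Write $U_i(\rho)=W_e^{G\oplus\sigma_i\rho}$ and $V_k(\rho)=W_e^{G\oplus\tau_k\rho}$, each with the index $e$ chosen for that target.

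A \emph{candidate} for $n$ is a tuple of nonempty strings $\rho_1,\dots,\rho_r$ with $n\in U_i(\rho_i)$ for all $i$. Given a candidate, let $\Theta(m)$ be the maximum of $\theta(x_1,\dots,x_r,m)$, where each $x_i$ ranges over the entries of $\rho_i$. It is undefined unless all these values converge. Locking gives two facts.
\begin{enumerate}[(a)]
\item If $n\in D$, then $n$ has a candidate in which all entries of each $\rho_i$ lie in $A_i$. For this candidate $\Theta$ is total.
\item If $n\notin D$, then in every candidate each $\rho_i$ has an entry outside $A_i$. So $\Theta(m)\ge\min_kf_k(m)$ whenever $\Theta(m)$ is defined.
\end{enumerate}
If $s=0$, it follows that $n\in D$ exactly when $n$ has a candidate with $\Theta(0)\cv$, and we are done.

Suppose that $s\ge1$. Let $m_k(u)$ be the least element of $X_k$ which is at least $u$, and let $m(u)=\max_k m_k(u)$. Fix $n$, a candidate for $n$, and $N$ such that $\Theta(m(u))\cv$ for all $u<N$. Call a map $c:N\to\{1,\dots,s\}$ \emph{good} if for some $k$ there is a string $\rho$ with $n\in V_k(\rho)$, all of whose pairs have the form
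\[
(m_k(u),t),\qquad\text{where } u<N,\quad c(u)=k,\quad t\ge b_k(m_k(u)),\quad t\ge\Theta(m(u)).
\]
\emph{Accept} $n$ if, for some candidate and some such $N$, all maps $c$ are good. The set of accepted numbers is c.e.\ in a member of $\Mcal$. We claim that it equals $D$.

Suppose that $n\notin D$ is accepted. By (b), for each $u<N$ we can choose $c(u)=k$ with $f_k(m(u))\le\Theta(m(u))$. Then also $f_k(m_k(u))\le\Theta(m(u))$. So the string witnessing that $c$ is good gives an extension of $(\tau_k,X_k,b_k)$ which puts $n$ into $W_e$. This contradicts locking.

Suppose that $n\in D$ is not accepted, and take the candidate given by (a). The maps $c:\omega\to\{1,\dots,s\}$ with no good initial segment form a $\Pi^0_1$ class relative to a member of $\Mcal$. It is nonempty by compactness, so it has a member $c\in\Mcal$. Choose $k$ with $c^{-1}(k)$ infinite, and let $X'=\{m_k(u):c(u)=k\}$. This set is infinite, and it lies in $\Mcal$ because $m_k(u)\ge u$. For $x\in X'$, let $b'(x)=\max(b_k(x),\Theta(m(u)))$, where $u$ is least with $c(u)=k$ and $m_k(u)=x$. Let $b'=b_k$ elsewhere. No extension of $(\tau_k,X',b')$ puts $n$ into $W_e$, which again contradicts locking.
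\end{proof}

\begin{corollary}
If $\Fcal$ is not $\ell$-colorable over $Z$, then some analytic problem admits preservation of $\ell$ non-$\Sigma^0_1$ definitions but does not preserve $\Fcal$ over $Z$.
\end{corollary}

\begin{proof}
Pass to a finite subfamily which is not $\ell$-colorable. Take $Z$ as the only instance, and as solutions the sets which settle a member of this subfamily. Apply Lemma~\ref{lem:reverse}.
\end{proof}

This completes the proof of Theorem~\ref{thm:count}.

\subsection{Examples of independent families}

Cones never contribute to a dependence. For pairs of sets, this is known: by Ganchev, Kalimullin, Miller and Soskova~\cite{GKMS}, the enumeration degrees which are not half of any nontrivial relativized Kalimullin pair are exactly the continuous ones.

\begin{lemma}\label{lem:cones}
An independent family over $Z$ remains independent after adding any number of cones which are not settled by $Z$.
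\end{lemma}

\begin{proof}
By induction, it suffices to add one cone $A=C\oplus\overline C$ to a finite independent family $E$. Suppose that $\theta(a,q)$ witnesses the dependence of $E\cup\{A\}$, where $a$ is the $A$-coordinate. Given a probe $q$ for $E$, search for $x$ such that $\theta(2x,q)$ and $\theta(2x+1,q)$ both converge, and let $\eta(q)$ be the larger value.

If $q$ is negative and $\eta(q)\cv$, then one of these two probes is negative, so $\eta(q)\ge\mu_E(q)$. If $q$ is positive, the $Z$-c.e.\ set $\{a:\theta(a,q)\cv\}$ contains $A$. It cannot equal $A$, so it contains some pair $2x,2x+1$, and $\eta(q)\cv$. Thus $E$ is dependent, a contradiction.
\end{proof}

For a real $x$, let $L_x=\{a\in\mathbb Q:a<x\}$ and $R_x=\{a\in\mathbb Q:a>x\}$. The pair $\{L_x,R_x\}$ is dependent for irrational $x$, as witnessed by the relation $a<b$.

\begin{lemma}\label{lem:cuts}
Let $T_i\in\{L_{x_i},R_{x_i}\}$ for $1\le i\le r$. If $T_1,\dots,T_r$ are dependent over $\emptyset$, then $(x_1,\dots,x_r)$ lies on the boundary of an effectively open subset of $\mathbb R^r$.
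\end{lemma}

\begin{proof}
After reflecting some coordinates, we may assume that all $T_i$ are left cuts. Let $\theta$ be a witness, and let $O$ be the union of the boxes $\prod_i(-\infty,a_i)$ with $\theta(\vec a,0)\cv$. Then $O$ contains $\prod_i(-\infty,x_i)$ but not $\vec x$.
\end{proof}

Independence cannot be tested on pairs, or on tuples of any bounded size. In fact every pattern occurs.

\begin{theorem}
Let $\Ical$ be a nonempty collection of finite subsets of $\omega$ which is closed under subsets. There are functions $f_0,f_1,\dots$ such that, for finite $F$, $\{f_i:i\in F\}$ is independent over $\emptyset$ exactly when $F\in\Ical$.
\end{theorem}

\begin{proof}
List $\Ical$ as $F_0,F_1,\dots$, with each member occurring infinitely often. Let $d$ eventually dominate every computable function. Split $\omega$ into consecutive intervals $I_n$ with $\max I_n\ge d(\min I_n)$. Let $f_i(m)$ be the least number $\ge m$ in $\bigcup\{I_n:i\notin F_n\}$. This union is infinite, since $\emptyset\in\Ical$.

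If $F\notin\Ical$, then $F\not\subseteq F_n$ for all $n$, so $\min_{i\in F}f_i$ is the identity. If $F\in\Ical$ is nonempty, then $\min_{i\in F}f_i$ exceeds $d$ at $\min I_n$ whenever $F_n=F$, so it is hyperimmune.
\end{proof}

\section{The arithmetical hierarchy}\label{sec:levels}

We now place requirements on several jumps of one solution. Below the top level, only the sets which are computable from the next jump can form an obstruction.

\begin{theorem}\label{thm:levels}
Fix $Z$, $n<\omega$, $1\le\ell\le\omega$ and countable families $\Fcal_0,\dots,\Fcal_n$. Assume that
\begin{enumerate}[(i)]
\item for $k<n$, $\Fcal_k$ consists of sets;
\item for $k<n-1$, all but finitely many members of $\Fcal_k$ are cones.
\end{enumerate}
For $k<n$, let $\Gcal_k=\{A\in\Fcal_k:A\le_TZ^{(k+1)}\}$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\Fcal_n$ is $\ell$-colorable over $Z^{(n)}$, and $\Gcal_k$ is independent over $Z^{(k)}$ for each $k<n$.
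\item Every problem admitting preservation of $\ell$ non-$\Sigma^0_{n+1}$ definitions preserves $(\Fcal_0,\dots,\Fcal_n)$ over $Z$.
\end{enumerate}
\end{theorem}

Neither (i) nor (ii) can be dropped; see Section~\ref{sec:sharp}. We use the iterated, relativized form of Friedberg's jump inversion theorem: if $H\ge_TZ^{(n)}$, then $H\equiv_TG^{(n)}$ for some $G\ge_TZ$. It already shows that the case $\ell=1$ is a statement about cones.

\begin{lemma}\label{lem:jumpcone}
Avoidance of 1 $n$-jump cone is equivalent to preservation of 1 non-$\Sigma^0_{n+1}$ definition.
\end{lemma}

\begin{proof}
Only the forward direction needs proof. Suppose that $A$ is not c.e.\ in $Z^{(n)}$. By Lemma~\ref{lem:join}, there is $H\ge_TZ^{(n)}$ such that every oracle above $H$ which enumerates $A$ computes $H'$. Take $G\ge_TZ$ with $G^{(n)}\equiv_TH$, and choose a solution $Y$ with $H'\not\le_T(G\oplus Y)^{(n)}$.
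\end{proof}

\subsection{Joining at every level}

We will apply a join lemma once for each level, from the top down. At the lower levels it must handle infinitely many cones without being given a list of them, since such a list could encode a target of a higher level. For this we add the side conditions of Kumabe--Slaman forcing~\cite{ShS} to the proof of Lemma~\ref{lem:join}.

\begin{lemma}\label{lem:alljoin}
Let $P\ge_TZ'$ have PA degree relative to $Z'$, let $t\in\omega^\omega$ be 1-generic relative to $P$, and let $H\ge_TP\oplus t$. Let $E$ be a finite family of $Z'$-computable sets which is independent over $Z$. There is $G\ge_TZ$ with $G'\equiv_TH$ such that $Y\ge_TG$ computes $H$ whenever it either enumerates a member of $E$, or computes a set $L\le_TZ'$ with $L\not\le_TZ$.
\end{lemma}

\begin{proof}
By completing each partial $\{0,1\}$-valued $Z'$-computable function, $P$ computes a list of sets $L_0,L_1,\dots$ which includes all $Z'$-computable sets.

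We build $G=Z\oplus g$ as in Lemma~\ref{lem:join}, with additional symbols called \emph{messages}. A message is a pair $(\tau,\nu)$ of binary strings. It \emph{touches} a tuple of sets if $\tau$ is an initial segment of one of them. Besides $\sigma_s$ and $N_s$, we keep an index for a nonempty $\Pi^0_1(Z)$ class $\Pcal$ of $k$-tuples of sets, starting with $k=0$. Whenever we write a message, we remove from $\Pcal$ all the tuples which it touches.

At stage $s$, say that $\rho$ is a \emph{witness} for a probe $q$ and a tuple $\vec X$ if
\begin{itemize}
\item $\rho$ contains no bracket from $N_s\cup\{\#_s\}$;
\item no message in $\rho$ touches $\vec X$;
\item $\Phi_s^{Z\oplus\sigma_sq\rho}(s)\cv$.
\end{itemize}
Let $\theta(q)\cv=0$ if every $(k+s)$-tuple has a witness for $q$, and let $\theta(q)\dv$ otherwise. By compactness, $\theta$ is partial $Z$-computable. Using $Z'$, find a failure $q$ of $\theta$ for $E$.
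\begin{itemize}
\item[$(+)$] The $(k+s)$-tuples with no witness for $q$ form a nonempty $\Pi^0_1(Z)$ class $\Qcal$. Append $q$, ban $\#_s$, and replace $\Pcal$ by $\Pcal\times\Qcal$, updating $k$.
\item[$(-)$] Let $\vec X$ be the leftmost member of $\Pcal$, which $Z'$ computes. Using $P$, find a witness $\rho$ for $q$ and $(\vec X,L_0,\dots,L_{s-1})$. Append $q\,\rho\,\#_s$. The tuple $\vec X$ remains in $\Pcal$.
\end{itemize}
Next write $t(s)=\langle i,u\rangle$. Ask $Z'$ whether the message $(L_i\uh u,H\uh s)$ would leave $\Pcal$ nonempty, and append it if so. End the stage by appending the bit $H(s)$.

Suppose that case $(+)$ occurs at stage $s$. The projections of the later classes $\Pcal$ onto the coordinates of $\Qcal$ form a decreasing sequence of nonempty compact sets. So some tuple in $\Qcal$ is touched by no message written after $\sigma_sq$. This tuple has no witness, and therefore $\Phi_s^G(s)\dv$. In case $(-)$, $\Phi_s^G(s)\cv$. The construction is $H$-computable, and $\sigma_{s+1}$ can be read from $g$ given $\sigma_s$ and the case. Exactly as in Lemma~\ref{lem:join}, we conclude that $G'\equiv_TH$, and that every $Y\ge_TG$ enumerating a member of $E$ computes $H$.

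Now fix $i$ with $L_i\not\le_TZ$. Every message $(\tau,\nu)$ with $\tau\prec L_i$ which is written after stage $i$ has $\nu\prec H$, since the witnesses used at those stages do not touch $L_i$. So $L_i\oplus G$ computes $H$, provided that a message $(L_i\uh u,H\uh s)$ is written at infinitely many stages $s$.

An index for the class $\Pcal$ just before this step of stage $s$ is computed by $P$ from $t\uh s$ and $H\uh s$. The computation halts for arbitrary values of these two strings. So a string $\pi\in\omega^s$, used in place of $t\uh s$, gives $2^s$ possible classes. By the cone avoidance basis theorem~\cite{JS}, each of them has a member with no coordinate equal to $L_i$. Hence $P$ can find $u(\pi)$ such that each of them has a member with no coordinate extending $L_i\uh u(\pi)$. For every $s_0$, the strings $\pi^\frown\langle i,u(\pi)\rangle$ with $|\pi|\ge s_0$ form a dense $P$-c.e.\ set. So one of them is an initial segment of $t$, and the required message is written at stage $|\pi|$.
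\end{proof}

The auxiliary oracles $P$ and $t$ can be chosen so as to create no new dependence at any level. This is a variant of Wang's preservation theorems, phrased with a forcing question as in~\cite{MP}.

\begin{lemma}\label{lem:harmless}
Fix a set $B$ and a countable family $\Fcal$. There are $P\ge_TB$ of PA degree relative to $B$, and $t$ which is 1-generic relative to $P$, such that for every $k$, each finite subfamily of $\Fcal$ which is independent over $B^{(k)}$ is independent over $(P\oplus t)^{(k)}$.
\end{lemma}

\begin{proof}
Consider either Cohen forcing, or forcing with the infinite subtrees, primitive recursive in $B$, of a tree whose paths have PA degree relative to $B$. It suffices to show that a sufficiently generic $U$ keeps these subfamilies independent over $(B\oplus U)^{(k)}$. We then use the tree forcing to obtain $P$, followed by Cohen forcing over $P$ to obtain $t$.

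For a $\Sigma^0_{k+1}(B)$ formula $\varphi$ about $U$, write $p\qv\varphi$ if some extension of $p$ forces $\varphi$. There is one exception: for trees and $k=0$, let it mean that $\varphi$ holds on all paths of $p$. By~\cite[Sections 3.1 and 3.2]{Wang}, this relation is $\Sigma^0_{k+1}(B)$, uniformly in $\varphi$. If it holds, some extension of $p$ forces $\varphi$, and otherwise some extension forces $\neg\varphi$.

Fix $p$, a finite $E\subseteq\Fcal$ independent over $B^{(k)}$, and an index for a partial $(B\oplus U)^{(k)}$-computable function $\theta$. Let $\eta(q)$ be the first $u$ found with $p\qv$ ``$\theta(q)\cv\le u$''. Then $\eta$ is partial $B^{(k)}$-computable. If $p\qv$ ``$\theta(q)\cv$'', then $\eta(q)\cv$; in the exceptional case this uses compactness. Take a failure $q$ of $\eta$. In case $(+)$, an extension of $p$ forces $\theta(q)\dv$. In case $(-)$, an extension forces $\theta(q)\cv\le\eta(q)<\mu_E(q)$. Either way, it forces that $\theta$ does not witness the dependence of $E$.
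\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{thm:levels}]
By Theorem~\ref{thm:count} we may assume that $n\ge1$.

\emph{Moving sets up.} Suppose that $k<n$ and $A\in\Fcal_k\smallsetminus\Gcal_k$. Let $m\le n$ be largest with $A\not\le_TZ^{(m)}$, so that $m>k$. Remove $A$ from $\Fcal_k$ and put $A\oplus\overline A$ into $\Fcal_m$. If the $k$th jump of a set enumerates $A$, then its $m$th jump computes $A$. So it is enough to preserve the new families. They still satisfy (i) and (ii), and they satisfy (1) by Lemma~\ref{lem:cones}. We may therefore assume that $\Fcal_k=\Gcal_k$ for all $k<n$.

\emph{Choosing bases.} Let $B_0=Z$. For $k<n-1$, let $B_{k+1}=P\oplus t$ be given by Lemma~\ref{lem:harmless} for $B_k'$ and $\bigcup_m\Fcal_m$. Let $B_n=B_{n-1}'$. By induction on $k$, we have $B_k\ge_TZ^{(k)}$, and for $m\ge k$ each subfamily of $\Fcal_m$ which is independent over $Z^{(m)}$ is independent over $B_k^{(m-k)}$. In particular, $\Fcal_n$ is $\ell$-colorable over $B_n$. For $k<n$, $\Fcal_k$ is independent over $B_k$ and consists of $B_k'$-computable sets.

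\emph{The top level.} Add the cone of $B_n'$ to $\Fcal_n$. By Lemmas~\ref{lem:cones} and~\ref{lem:colors}, there are $H_n\ge_TB_n$ and sets $D_j$ $(j<\ell)$, none c.e.\ in $H_n$, such that every oracle above $H_n$ which settles a member of the enlarged family enumerates some $D_j$.

List $\Fcal_{n-1}$ as $A_i=\Phi_{e_i}^{B_n}$. By~\cite[Lemma 3.5]{DGHPT}, one can enlarge an oracle so as to make a given set $\Delta^0_2$, while keeping countably many given sets non-c.e. So we may assume that $H_n$ computes an approximation $e_{i,s}\to e_i$. Given $i$ and $x$, search for $s\ge x$ such that $\Phi_{e_{i,s}}^{B_n}(x)$ converges within $s$ steps, and put $x$ into $A_i^*$ if the value is $1$. The sets $A_i^*$ are uniformly $H_n$-computable, and $A_i^*$ differs finitely from $A_i$. Since $A_i$ and $A_i^*$ are many-one equivalent, the $A_i^*$ are also independent over $B_{n-1}$.

\emph{Descending.} Apply Lemma~\ref{lem:join} over $B_{n-1}$ to $H_n$ and the sets $A_i^*$. Then, for $k=n-2,\dots,0$, apply Lemma~\ref{lem:alljoin} over $B_k$, taking for $E$ the finitely many members of $\Fcal_k$ which are not cones. For each $k<n$ this gives $H_k\ge_TB_k$ such that $H_k'\equiv_TH_{k+1}$, and every oracle above $H_k$ which settles a member of $\Fcal_k$ computes $H_{k+1}$. Put $G=H_0$, so that $G^{(k)}\equiv_TH_k$ for $k\le n$.

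Given a problem as in (2) and a $Z$-computable instance, choose a solution $Y$ such that no $D_j$ is c.e.\ in $(G\oplus Y)^{(n)}$. Then $(G\oplus Y)^{(n)}$ settles no member of $\Fcal_n$ and does not compute $B_n'$. Suppose that $(G\oplus Y)^{(k)}$ settles a member of $\Fcal_k$ for some $k<n$. Then it computes $G^{(k+1)}$. Taking $n-k$ further jumps gives $(G\oplus Y)^{(n)}\ge_TG^{(n+1)}\ge_TB_n'$, a contradiction.
\end{proof}

\subsection{Low obstructions}

The reversal rests on the following lemma. For pairs, it is the known lowness of nontrivial $\Delta^0_2$ Kalimullin pairs~\cite{Kal}.

\begin{lemma}\label{lem:low}
Let $E$ be a minimal dependent family over $Z$ which consists of $Z'$-computable sets. Then each $A\in E$ is c.e.\ in some $H\ge_TZ$ with $H'\equiv_TZ'$.
\end{lemma}

\begin{proof}
Let $\theta(a,q)$ witness the dependence, where $a$ is the $A$-coordinate and $q$ is a probe for the independent family $E\smallsetminus\{A\}$. We claim that, given an index for a $Z$-c.e.\ collection $\Ucal$ of finite sets, $Z'$ can decide whether some $F\in\Ucal$ is included in $A$.

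Let $\eta(q)\cv=0$ if there is $F\in\Ucal$ with $\theta(a,q)\cv$ for all $a\in F$. Using $Z'$, find a failure $q$ of $\eta$. In case $(+)$, $\theta(a,q)\cv$ for all $a\in A$, so no $F\in\Ucal$ is included in $A$. In case $(-)$, $\theta(a,q)\dv$ for all $a\notin A$, so the set $F$ witnessing $\eta(q)\cv$ is included in $A$. This proves the claim.

Now build an enumeration $g$ of $A$, with blanks allowed, by finite extensions. At stage $e$, use the claim to decide whether the current string has an extension $\sigma$ by blanks and elements of $A$ with $\Phi_e^{Z\oplus\sigma}(e)\cv$. If it does, pass to one. Then append $e$ if $e\in A$, and a blank otherwise. The construction is $Z'$-computable and decides the jump of $H=Z\oplus g$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem~\ref{thm:levels}]
Suppose that some finite $E\subseteq\Fcal_n$ is not $\ell$-colorable over $Z^{(n)}$. Consider the problem whose only instance is $Z$, and whose solutions are the sets $Y$ such that $Y^{(n)}$ settles a member of $E$. Let $G\ge_TZ$, and let $D_j$ $(j<\ell)$ be sets which are not c.e.\ in $G^{(n)}$. Lemma~\ref{lem:reverse} gives $H\ge_TG^{(n)}$ which settles a member of $E$ and enumerates no $D_j$. Any $Y\ge_TG$ with $Y^{(n)}\equiv_TH$ is a solution preserving the $D_j$. So this problem refutes (2).

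Suppose instead that $k<n$ and some finite $E\subseteq\Gcal_k$ is dependent over $Z^{(k)}$. Take as solutions the sets $Y$ such that $Y^{(k)}$ enumerates a member of $E$. Given $G\ge_TZ$, apply Lemma~\ref{lem:low} to a minimal dependent subfamily of $E$ over $G^{(k)}$, and invert $k$ jumps. We obtain a solution $Y\ge_TG$ with $Y^{(k+1)}\equiv_TG^{(k+1)}$, hence with $Y^{(n)}\equiv_TG^{(n)}$. Again (2) fails.
\end{proof}

\subsection{The hypotheses are needed}\label{sec:sharp}

By Theorem~\ref{thm:levels}, a problem which avoids one 1-jump cone can do so while preserving a non-$\Sigma^0_1$ definition. The same is false for a hyperimmunity. Thus the two notions identified by Theorem~\ref{thm:old} come apart when they are combined with a requirement on the jump.

\begin{theorem}
There are a hyperimmune function $f$ and a problem admitting avoidance of 1 1-jump cone which does not preserve $(\{f\},\{\emptyset''\oplus\overline{\emptyset''}\})$ over $\emptyset$.
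\end{theorem}

\begin{proof}
Let $d\le_T\emptyset'$ be increasing and eventually dominate every computable function. Let $X$ be an infinite set so sparse that every bound on its principal function computes $\emptyset''$. It suffices that this function bound the settling time of $\emptyset'$, and that of $\emptyset''$ relative to $\emptyset'$. Put
\[
f(m)=\max(\{0\}\cup\{d(x):x\in X,\ x\le m\}).
\]
Then $f\le d$, with equality on $X$, so $f$ is hyperimmune. The problem has the single instance $\emptyset$. A solution is a set which settles $f$ or whose jump computes $\emptyset''$. It remains to prove jump cone avoidance.

Fix $G$ and $C\not\le_TG'$. If $\emptyset''\le_TG'$, then $G$ is a suitable solution. Suppose not. Then for every $G'$-computable $h$ there are infinitely many $m$ with $X\cap(m,h(m)]=\emptyset$, since otherwise iterating $h$ would bound the principal function of $X$.

All strings below are nondecreasing. A condition is a string which is pointwise at least $f$. Given a condition $\sigma$ and a large $m$, let $\sigma_m$ be $\sigma$ padded with the value $d(m)$ to length $m+1$. This is a condition, and $m\mapsto\sigma_m$ is $G'$-computable. If $X\cap(m,N]=\emptyset$, then every extension of $\sigma_m$ of length at most $N$ is a condition. Consequently:
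\begin{itemize}
\item[$(*)$] If $G'$ computes finitely many extensions of $\sigma_m$, uniformly for all large $m$, then for some $m$ all of them are conditions.
\end{itemize}

Fix $e$. Either some $\sigma_m$ has no extension $\tau$ with $\Phi_e^{G\oplus\tau}(e)\cv$, or by $(*)$ some condition extending $\sigma$ is such a $\tau$. So a sufficiently generic $Y\ge f$ has, for each $e$, an initial segment which either makes this computation converge or has no extension that does. Since $G'$ recognizes both situations, $(G\oplus Y)'\le_TG'\oplus Y$.

Similarly, suppose that some $\sigma_m$ has no two extensions $\tau$ on which the computations $\Phi_e^{G'\oplus\tau}$ disagree. Then $\sigma_m$ forces $\Phi_e^{G'\oplus Y}$ to be partial or $G'$-computable. If there is no such $m$, then by $(*)$ two conditions extending $\sigma$ give disagreeing computations, and one of them disagrees with $C$. Hence $C\not\le_TG'\oplus Y$.
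\end{proof}

Hypothesis (ii) is needed as soon as it has content, that is, for $n=2$.

\begin{theorem}
There are a countable family $\Fcal_0$ of $\Delta^0_2$ sets which is independent over $\emptyset$, a non-arithmetical set $X$, and a problem admitting preservation of $\omega$ non-$\Sigma^0_3$ definitions which does not preserve $(\Fcal_0,\emptyset,\{X\oplus\overline X\})$ over $\emptyset$.
\end{theorem}

\begin{proof}
Let $x_0,x_1,\dots$ be the reals whose binary expansions are the columns of a $\Delta^0_2$ 1-generic set. Let $X$ be any non-arithmetical set, and put
\[
\Fcal_0=\{L_{x_i}:i\in X\}\cup\{R_{x_i}:i\notin X\}.
\]
This family is independent by Lemma~\ref{lem:cuts} and 1-genericity. The only instance is $\emptyset$, and $Y$ is a solution if it enumerates a member of $\Fcal_0$ or $X\le_TY''$. It suffices to find, for each $G$, a solution $Y\ge_TG$ with $Y'\equiv_TG'$.

If $G$ enumerates a member of $\Fcal_0$, take $Y=G$. If for some $i$ neither $L_{x_i}$ nor $R_{x_i}$ is $G$-c.e., apply Lemma~\ref{lem:low} to this pair. In the remaining case,
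\[
X=\{i:R_{x_i}\text{ is $G$-c.e.}\}\qquad\text{and}\qquad\overline X=\{i:L_{x_i}\text{ is $G$-c.e.}\}.
\]
The cuts are uniformly $\Delta^0_2$, so both sets are $\Sigma^0_3(G)$. Thus $X\le_TG''$, and we take $Y=G$.
\end{proof}

\section{Uncountable families}\label{sec:unc}

Finally, we ask how many targets can be preserved. The problems used to prove the reversals above are analytic, and each involves only finitely many targets. So only the forward implications are at issue.

\begin{theorem}\label{thm:unc}
For analytic problems, Theorems~\ref{thm:count} and~\ref{thm:levels} remain true for families which consist of fewer than $2^{\aleph_0}$ sets and countably many functions.
\end{theorem}

We use Mycielski's theorem~\cite[Theorem 19.1]{Kec}. Given countably many meager relations of finite arity on a nonempty perfect Polish space, it provides a Cantor set in which no tuple of distinct points satisfies any of them. We combine it with the usual kernel argument for $\sigma$-ideals generated by closed sets.

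\begin{lemma}\label{lem:perfect}
Let $S\subseteq2^\omega$ be analytic, let $F_0,F_1,\dots$ be Borel maps from $2^\omega$ to a Polish space $N$, and let $\Acal\subseteq N$ be arbitrary. Write $F(Y)=\{F_i(Y):i\in\omega\}$. Suppose that each countable subset of $\Acal$ is disjoint from $F(Y)$ for some $Y\in S$. Then there are $Y_u\in S$ $(u\in2^\omega)$ such that each $a\in\Acal$ lies in $F(Y_u)$ for at most one $u$.
\end{lemma}

\begin{proof}
Write $S$ as the image of a Polish space $M$ under a continuous map $\pi$. By refining the topology of $M$, we may assume that all the maps $F_i\pi$ are continuous~\cite[Theorem 13.11]{Kec}. A \emph{fiber} is a closed set $(F_i\pi)^{-1}(a)$ with $a\in\Acal$. By hypothesis, countably many fibers do not cover $M$.

Remove from $M$ all basic open sets which are covered by countably many fibers. What remains is a nonempty closed set $K$ in which every fiber is nowhere dense. If $K$ has an isolated point $x$, then $x$ lies in no fiber, and we can take $Y_u=\pi(x)$ for all $u$. So assume that $K$ is perfect.

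Each relation
\[
R_{i,j}=\{(x,y)\in K^2:F_i\pi(x)=F_j\pi(y)\in\Acal\}
\]
is nowhere dense. Indeed, suppose that it is dense in a nonempty open box $U\times V$. By continuity, $F_i\pi(x)=F_j\pi(y)$ throughout the box. So $F_i\pi$ is constant on $U$, with a value in $\Acal$, and $U$ is included in a fiber. This is impossible. Now Mycielski's theorem gives a Cantor set $\{x_u:u\in2^\omega\}\subseteq K$, no two distinct points of which are related by any $R_{i,j}$. Put $Y_u=\pi(x_u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unc}]
Fix families satisfying (i), (ii) and (1) of Theorem~\ref{thm:levels}, and a $Z$-computable instance of an analytic problem with the relevant preservation property. Let $S$ be the set of solutions $Y$ such that $(Z\oplus Y)^{(n)}$ settles no function in $\Fcal_n$. There are only countably many such functions, so $S$ is analytic.

Consider the Borel maps $Y\mapsto(k,W_e^{(Z\oplus Y)^{(k)}})$ for $k\le n$ and $e\in\omega$. Let $\Acal$ consist of the pairs $(k,A)$ such that $A$ is a set in $\Fcal_k$. Conditions (i), (ii) and (1) pass to subfamilies, so Theorem~\ref{thm:levels} gives the hypothesis of Lemma~\ref{lem:perfect}. Each member of $\Acal$ rules out at most one $u$, and $|\Acal|<2^{\aleph_0}$. Hence some $Y_u$ is as required. Theorem~\ref{thm:count} is the case $n=0$.
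\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of (2) and (3) contains (1). Conversely, assume (1). By Lemma~\ref{lem:jumpcone}, $\Psf$ admits preservation of 1 non-$\Sigma^0_{n+1}$ definition. So (2) is an instance of Theorem~\ref{thm:levels}. The same is true of (3), since each family there is independent by Lemma~\ref{lem:cones}. The last assertion follows from Theorem~\ref{thm:unc}.
\end{proof}

The bound $2^{\aleph_0}$ is optimal. Without analyticity, the criterion already fails at $\aleph_1$, whatever the size of the continuum.

\begin{theorem}
There is an independent family of $2^{\aleph_0}$ sets which is not preserved by some analytic problem admitting preservation of $\omega$ non-$\Sigma^0_1$ definitions. There is also an independent family of $\aleph_1$ sets which is not preserved by some problem admitting preservation of $\omega$ non-$\Sigma^0_1$ definitions.
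\end{theorem}

\begin{proof}
Boundaries of open sets are nowhere dense. So by Lemma~\ref{lem:cuts} and Mycielski's theorem, there is a Cantor set $C\subseteq\mathbb R$ such that $\{L_x:x\in C\}$ is independent over $\emptyset$. Let $X\subseteq C$ be uncountable. Consider the problem whose only instance is $\emptyset$, and whose solutions are the sets enumerating $L_x$ for some $x\in X$. It does not preserve $\{L_x:x\in X\}$, and it is analytic when $X=C$.

Fix $G$ and sets $D_0,D_1,\dots$ which are not $G$-c.e. Suppose that every solution above $G$ enumerates some $D_j$. As in the proof of Lemma~\ref{lem:reverse}, for each $x\in X$ some string $\sigma$ of elements of $L_x$ locks some pair $(e,j)$. Since $X$ is uncountable, two reals $x<y$ in $X$ share the same $\sigma$, $e$ and $j$. Take a rational $a$ between them.

Let $V$ be the union of the sets $W_e^{G\oplus\sigma\rho}$, where $\rho$ ranges over the strings of rationals below $a$. Locking for $x$ gives $D_j\subseteq V$, and locking for $y$ gives $V\subseteq D_j$. So $D_j$ is $G$-c.e., a contradiction. Taking $X=C$, and then $X$ of size $\aleph_1$, proves the two statements.
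\end{proof}

Even for cones alone, analyticity cannot be dropped in ZFC. It is consistent with $2^{\aleph_0}>\aleph_1$ that there is a non-meager set $S$ of $\aleph_1$ non-computable sets. The problem with instance $\emptyset$ and solution set $S$ avoids one cone, because $\{Y:C\le_TG\oplus Y\}$ is meager whenever $C\not\le_TG$. It does not avoid the $\aleph_1$ cones of the members of $S$.

We do not know whether the restriction on functions in Theorem~\ref{thm:unc} is necessary.

\begin{question}
Does every analytic problem admitting avoidance of 1 cone preserve every independent family of fewer than $2^{\aleph_0}$ functions?
\end{question}

\end{document}
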